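\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{example}[prop]{Example}

\begin{document}

\title{Perturbations of the flat plane that no uniform graph approximates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago and Ivanov proved that the Euclidean plane is at finite Gromov--Hausdorff distance from a graph with bounded degrees and pinched edge lengths. We show that this fails for a generic smooth conformal perturbation of the plane vanishing at infinity. For the universal cover of a closed non-positively curved manifold, we prove that such graphs exist for all small perturbations if and only if the fundamental group is hyperbolic.
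\end{abstract}

\maketitle

\section{Introduction}

In~\cite{BI}, Burago and Ivanov study the approximation of manifolds by graphs with bounded \emph{additive} error. They call a metric graph \emph{uniform} if its degrees are bounded and its edge lengths lie between two positive constants. A metric space is \emph{approximable} if it is at finite Gromov--Hausdorff distance from a uniform graph. They prove that the Euclidean plane is approximable, and that so is every Gromov hyperbolic geodesic space of bounded coarse geometry.

The main problem posed in~\cite{BI}, and recalled recently by Pach and Tardos~\cite{PT}, is to decide which complete manifolds are approximable. Burago and Ivanov point out that they have no example of a manifold of bounded geometry that is not. We show that examples exist among metrics on $\R^2$ that are asymptotically flat and arbitrarily $C^\infty$--close to the Euclidean one. So neither topology nor fast volume growth is needed, and the theorem of Burago and Ivanov on the plane is unstable.

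The obstruction comes from the crossing of geodesics. A uniform graph has boundedly many vertices near a given point, so it must merge some of the geodesics passing there, and this causes a small error. We arrange the geodesics in a planar butterfly network, in which these errors cannot cancel.

Let $(X,g)$ be the universal cover of a closed Riemannian manifold of non-positive sectional curvature; the basic example is $\R^2$. Denote by $\FF$ the Fr\'echet space of smooth functions $f\colon X\to\R$ such that $|\nabla^m f|$ tends to zero at infinity for every $m\ge0$, with seminorms $\sup|\nabla^m f|$. For $f\in\FF$, put
\[
X_f:=(X,e^{2f}g).
\]
This is a complete manifold of bounded geometry, bi-Lipschitz equivalent to $X$. A \emph{flat plane} in $X$ is a subset isometric to the Euclidean plane.

\begin{theorem}
\label{thm:generic}
If $X$ contains a flat plane, then the set of $f\in\FF$ for which $X_f$ is approximable is meagre in $\FF$.
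\end{theorem}

From this we determine when approximability is stable in non-positive curvature.

\begin{theorem}
\label{thm:stable}
The manifold $X_f$ is approximable for all $f$ in some neighbourhood of zero in $\FF$ if and only if the fundamental group of the closed manifold is hyperbolic. In that case, $X_f$ is approximable for every $f\in\FF$.
\end{theorem}

The approximating graphs are not assumed to be planar, or to be embedded in $X$. We do not estimate how fast the error must grow, and we do not decide whether $X$ itself is approximable.

The question of approximating the flat plane by graphs with unit edges goes back to Erd\H{o}s; see~\cite{PPS}, and~\cite{Cai,PT} for recent upper bounds. The closest negative results that we have found are these. Davies, Hatzel and Hickingbotham~\cite{DHH} show that the multiplicative constant of a quasi-isometry between graphs cannot always be removed by changing edge lengths, using graphs of large girth and chromatic number. Davies~\cite{Dav} constructs a complete surface with no quasi-isometric simplicial triangulation. Neither gives a non-approximable manifold of bounded geometry.

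Several ingredients of the proof have earlier sources. Confining geodesics to fast tubes is an idea of Hedlund~\cite{Hed}, and shortening two crossing geodesics is one of Morse~\cite{Mor}. Networks with unique shortest paths underlie the lower bounds of Abboud and Bodwin for additive spanners~\cite{AB}. Our last lemma combines a fooling set argument from communication complexity~\cite{KN} with a discrete version of Ma\~n\'e's action potential~\cite{Man}.

\section{Preliminaries}

Our reference for non-positive curvature is~\cite{BH}. We write $d_f$ for the distance of $X_f$. In particular, $d_0$ is the distance of $X$.

Let $C\ge1$ be an integer. A \emph{$C$--approximation} of $X_f$ is a connected metric graph $\Gamma$, with degrees at most $C$ and edge lengths in $[1/C,C]$, together with a map $\pi$ from its vertices to $X$ such that every point is within $d_f$--distance $C$ of the image and
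\[
|d_\Gamma(u,v)-d_f(\pi u,\pi v)|\le C
\qquad\text{for all vertices $u$ and $v$.}
\]
If $X_f$ is approximable, then it has a $C$--approximation for some $C$.

Until the end of Section~\ref{sec:generic}, we fix a flat plane $P\subset X$ with Cartesian coordinates $(x,t)$. The nearest-point projection $\pr\colon X\to P$ is smooth and $1$--Lipschitz. We extend $x$ and $t$ to $X$ by composing with $\pr$, and call $t$ the \emph{height}.

Fix a smooth radial probability density $\psi$ on $\R^2$ that is positive exactly on the open unit disc. Fix also a smooth $\varphi\colon[0,\infty)\to[0,1]$ with $\varphi(0)=1$ that vanishes on $[1,\infty)$. Given a closed set $Z\subset P$, let $Z'$ be its closed $1$--neighbourhood in $P$, and define
\[
G(w):=\varphi\big(d_0(w,P)^2\big)\,(\psi*1_{Z'})(\pr w)
\qquad\text{for all $w\in X$.}
\]
Then $0\le G\le1$, $G=1$ on $Z$, and $G(w)\le G(\pr w)$. If $G(w)>0$, then $d_0(w,P)<1$ and $d_0(\pr w,Z)<2$.

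Each covariant derivative of $G$ has a bound independent of $Z$. Indeed, this is clear for $\psi*1_{Z'}$. Moreover, the curvature of $X$ and its derivatives are bounded, and the normal exponential map of $P$ is a diffeomorphism that does not shorten tangent vectors. So, in Fermi coordinates of radius $2$ about any point of $P$, the metric, its inverse and their derivatives are uniformly bounded.

For $\epsilon\in(0,1/2]$, put $\kappa:=1-\epsilon$ and
\[
f_{Z,\epsilon}:=\log(1-\epsilon G).
\]
If $Z$ is compact, this function is in $\FF$. It tends to zero in $\FF$ as $\epsilon\to0$, uniformly in $Z$. We write $\ell$ and $d$ for length and distance in the metric $(1-\epsilon G)^2g$, and $\ell_0$ for length in $g$. We have $d_0/2\le d\le d_0$. Projection to $P$ does not increase $\ell$, so any two points of $P$ are joined by a $d$--minimising geodesic lying in $P$. Words such as ``within'' and ``apart'' refer to $d_0$ unless we say otherwise.

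The \emph{excess} of a curve $\gamma$ from $p$ to $q$ is
\begin{align*}
\ex(\gamma)&:=\ell(\gamma)-\kappa\big(t(q)-t(p)\big)\\
&\phantom{:}=\kappa\big(\ell_0(\gamma)-t(q)+t(p)\big)+\epsilon\int_\gamma(1-G)\,d\ell_0 .
\end{align*}
Both terms in the second line are non-negative, and excess is additive under concatenation. For $E\ge0$, let $\rho(E):=3+E/\epsilon$. Observe that $\rho(E)\ge 2E$.

\begin{lemma}
\label{lem:excess}
Let $\gamma$ be a curve of excess at most $E$ that meets $\{G>0\}$.
\begin{enumerate}
\item[(i)] No subarc of $\gamma$ loses more than $E$ in height. The $\ell_0$--length of a subarc is at most its gain in height plus $2E$.
\item[(ii)] The part of $\gamma$ on which $G=0$ has $\ell_0$--length at most $E/\epsilon$. Every point of $\gamma$ is within $\rho(E)$ of $Z$.
\item[(iii)] Suppose a subarc has its heights in an interval $J$, and that the part of $Z$ with height within $\rho(E)$ of $J$ is a finite union of closed sets more than $2\rho(E)$ apart. Then the subarc stays within $\rho(E)$ of one of these sets.
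\end{enumerate}
\end{lemma}
\begin{proof}
The first term of the excess gives (i), since $\kappa\ge1/2$. The second gives (ii), since $\{G>0\}$ lies within $3$ of $Z$. Part (iii) follows from (ii) and the connectedness of the subarc.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:generic}

We fix $C$ and $\epsilon$, and construct a compact set $Z\subset P$ such that no metric close to $(1-\epsilon G)^2g$ on a large ball has a $C$--approximation.

We begin with the combinatorics. Let $k\ge2$ and $M\ge2$ be integers. A \emph{position} is an integer in $[0,k^M)$, written with $M$ digits in base $k$. A \emph{block} is a class of positions having the same first $M-1$ digits. For $1\le b<M$, a \emph{$b$--chamber} is a class of positions having the same first $b-1$ digits. Let $S_b$ be the permutation of positions that removes the last digit and reinserts it in the $b$th place.

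An \emph{itinerary} is a sequence of positions $(a_1^-,a_1^+,\dots,a_M^-,a_M^+)$ such that $a_b^-$ and $a_b^+$ are in the same block for all $b$, and $a_b^+$ and $a_{b+1}^-$ are in the same $b$--chamber for all $b<M$. It is a \emph{route} if $a_{b+1}^-=S_b(a_b^+)$ for all $b<M$. The routes are the paths through a $k$--ary butterfly network.

\begin{lemma}
\label{lem:tolls}
Let $\Lambda>0$. There are numbers $\lambda_b>0$ and non-negative functions $\sigma_b$ and $\tau_b$ on the positions, for $1\le b<M$, with the following property. Define the cost of an itinerary to be
\[
\sum_{b=1}^{M-1}\Big(\sigma_b(a_b^+)+\lambda_b(a_{b+1}^--a_b^+)^2+\tau_b(a_{b+1}^-)\Big).
\]
Then each route costs at least $\Lambda$ less than every other itinerary with the same first and last terms.
\end{lemma}
\begin{proof}
Fix $b$ and put $N:=k^{M-b}\ge k$. Number the positions in each $b$--chamber from $0$ to $kN-1$. Write two such numbers as $a=kI+l$ and $a'=jN+h$, with $0\le j,l<k$ and $0\le h,I<N$. Then $a'=S_b(a)$ exactly when $(l,h)=(j,I)$. Set
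\[
\tilde\sigma(a):=-a^2+Nl^2+2lI
\qquad\text{and}\qquad
\tilde\tau(a'):=-a'^2+kh^2+2jh,
\]
and add constants to make these functions non-negative. Expanding, we find that $c_b(a,a'):=\tilde\sigma(a)+(a'-a)^2+\tilde\tau(a')$ equals
\[
N(l-j)^2+k(h-I)^2-2(l-j)(h-I)
\]
plus a function of $I$ and $j$ alone. The displayed form is at least $(l-j)^2+(h-I)^2$. So, for fixed $I$ and $j$, the value of $c_b$ at $(l,h)=(j,I)$ is at least $1$ less than all its other values.

Choose $\lambda_{M-1},\dots,\lambda_1$ in turn so that $\lambda_b\ge\Lambda+\sum_{m>b}\lambda_m\max c_m$. Put $\sigma_b:=\lambda_b\tilde\sigma$ and $\tau_b:=\lambda_b\tilde\tau$.

Now take a route and a different itinerary with the same ends, and let $b$ be the first index at which their pairs $(a_b^+,a_{b+1}^-)$ differ. They have the same $a_b^-$, and hence the same $b$--chamber and the same $I$. In any itinerary, the first $b$ digits of $a_{b+1}^-$ are those of $a_M^+$. So they also have the same $j$. The route therefore saves at least $\lambda_b$ in the $b$th term, and loses at most $\lambda_b-\Lambda$ in the later terms.
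\end{proof}

The first constants of the construction are
\begin{gather*}
A:=14C,\qquad \rho_0:=\rho(1),\qquad \rho_1:=\rho(A+7),\qquad r:=4\rho_1,\\
k:=1+(C+1)^{\lceil 2C(r+C)\rceil},\qquad
\beta:=\frac{1}{80\rho_0k^2},\qquad L:=\frac{20\rho_0}{\beta}.
\end{gather*}
The next lemma supplies a constant $\delta$. It is essential that this is done before $M$ is chosen.

Consider on $P$ the \emph{model metric}, obtained by taking for $Z$ the union of the $k$ graphs $x=i\beta|t|$, for $0\le i<k$. Let $Q:=[-L,L]^2$ and $K:=[-L-1,L+1]^2$, and let $d_K$ be the length metric that the model metric induces on $K$.

\begin{lemma}
\label{lem:model}
There is $\delta\in(0,1]$ with the following property. Let $\alpha$ and $\alpha'$ be geodesic arcs of the model metric, contained in $Q$ and of excess at most $1$, running from points $p$ and $p'$ of the bottom side to points $q$ and $q'$ of the top side, respectively. If $x(p')-x(p)\ge3$ and $x(q)-x(q')\ge3$, then
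\[
d_K(p,q')+d_K(p',q)\le\ell(\alpha)+\ell(\alpha')-\delta .
\]
\end{lemma}
\begin{proof}
The arcs have length at most $2L+1$, so the pairs $(\alpha,\alpha')$ form a compact set. It is therefore enough to prove strict inequality with $\delta=0$ for each pair.

The two arcs meet at some point $y$. Neither contains an endpoint of the other, because a curve joining two points of equal height at least $3$ apart has excess at least $3\kappa>1$. So $y$ is interior to both. Their unit velocities at $y$ differ, since otherwise, on following them backwards, one would pass through the starting point of the other. Exchanging the arcs at $y$ gives curves from $p$ to $q'$ and from $p'$ to $q$ with the same total length. These have a corner at $y$, and so can be shortened inside $K$.
\end{proof}

Choose an integer $M>6rk^2/\delta$, and apply Lemma~\ref{lem:tolls} with $\Lambda:=6M+A+1$. Let $E$ be $5M+A$ plus the largest cost of an itinerary, and write $\rho:=\rho(E)$. Note that $\rho\ge\rho_1\ge\rho_0$. The last parameter is a spacing $s\ge100(\rho+L)$. It will be required to be large in terms of the constants already chosen, none of which depends on it.

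Let $\omega\colon[0,\infty)\to[0,s]$ be the continuous function that equals $\beta u$ for $u\le2L$, is affine on $[2L,\,2L+2k^2s^2]$, and equals $s$ from then on. Put $H:=2L+2k^2s^2+s$. Define heights $t_1,\dots,t_M$ by
\[
t_1:=0,\qquad t_{b+1}:=t_b+2(H+s)+T_b,\qquad\text{where}\quad T_b:=\frac{\kappa s^2}{2\lambda_b}.
\]
For each position $a$, define the \emph{gaps}
\[
h_b^+(a):=4+\sigma_b(a)/\epsilon
\qquad\text{and}\qquad
h_{b+1}^-(a):=4+\tau_b(a)/\epsilon
\qquad\text{for $b<M$,}
\]
and let $h_1^-(a)=h_M^+(a):=4$. Every gap is at most $\rho+1$.

If the position $a$ has last digit $i$, then its upper and lower \emph{branches} at level $b$ are
\[
B_b^\pm(a):=\Big\{\big(s(a-i)+i\,\omega(u),\;t_b\pm u\big)\;\Big|\;0\le u\le H+s-h_b^\pm(a)\Big\}.
\]
The $2k$ branches at level $b$ belonging to one block form a \emph{tree}. They all meet at its \emph{centre} $(s(a-i),t_b)$. Distinct trees of the same level are at least $s$ apart. The branch $B_b^\pm(a)$ contains the \emph{checkpoint}
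\[
z_b^\pm(a):=(sa,\;t_b\pm H),
\]
and lies on the line $x=sa$ at heights within $s$ of this point.

For each $b<M$ and each $b$--chamber $\{a',\dots,a''\}$, we call the rectangle
\[
[sa',sa'']\times[t_b+H+s,\;t_{b+1}-H-s]
\]
a \emph{room}. Finally, $Z$ is the union of all the trees and rooms.

On a branch we have $|dx/dt|\le1$. When traversed upwards, a branch has excess at most
\[
\frac12\int\Big(\frac{dx}{dt}\Big)^2dt\le k^2\beta^2L+\frac14=\frac12 .
\]
So a path running up a tree through its centre has excess at most $1$.

\begin{lemma}
\label{lem:cross}
Let $a<a'$ be in the same block, and write $z^\pm$ for $z_b^\pm$. Then
\begin{multline*}
d\big(z^-(a),z^+(a)\big)+d\big(z^-(a'),z^+(a')\big)\\
\le d\big(z^-(a),z^+(a')\big)+d\big(z^-(a'),z^+(a)\big)-\delta .
\end{multline*}
\end{lemma}
\begin{proof}
Move the origin to the centre of the tree. The metric on $K$ is then the model metric. Take minimising geodesics in $P$, namely $\gamma$ from $z^-(a)$ to $z^+(a')$ and $\gamma'$ from $z^-(a')$ to $z^+(a)$. Both have excess at most $1$.

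Let $p$ be the last point of $\gamma$ at height $-L$, and $q$ the first at height $L$. By Lemma~\ref{lem:excess}(i), $p$ precedes $q$, and the heights on $\gamma$ before $p$ are in $[-H-1,-L+1]$. Since $\omega(L/2)=10\rho_0$, the parts of the lower branches below height $-L/2$ are at least $5\rho_0$ apart. So, by Lemma~\ref{lem:excess}(iii), $p$ is within $\rho_0$ of $B_b^-(a)$. Hence $|x(p)-i\beta L|\le2\rho_0$, where $i$ is the last digit of $a$. The corresponding estimates hold for $q$, and for the points $p'$ and $q'$ defined in the same way on $\gamma'$. As $\beta L=20\rho_0$, both $x(p')-x(p)$ and $x(q)-x(q')$ are at least $16\rho_0\ge3$.

The subarcs from $p$ to $q$ and from $p'$ to $q'$ have heights in $[-L,L]$. They stay within $\rho_0$ of the tree, and so lie in $Q$. Now apply Lemma~\ref{lem:model}.
\end{proof}

In the next three lemmas we fix a route $(a_b^\pm)$ and denote its checkpoints by
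\[
z_{2b-1}:=z_b^-(a_b^-)\qquad\text{and}\qquad z_{2b}:=z_b^+(a_b^+),\qquad 1\le b\le M.
\]
Its \emph{marked points} are these checkpoints and the centres of the trees containing them.

\begin{lemma}
\label{lem:follow}
Let $s$ be large enough, and let $\gamma$ be a curve in $X$ from $z_1$ to $z_{2M}$ with $\ell(\gamma)\le d(z_1,z_{2M})+A$. Then $\ex(\gamma)\le E$. Moreover, for each $n$, every point of $\gamma$ with height within $s/2$ of $t(z_n)$ is within $\rho$ of the branch containing $z_n$.
\end{lemma}
\begin{proof}
Let $c$ be the cost of the route. Consider the curve that follows the route, going through the centres of the trees, vertically across the gaps, and straight across the rooms. A tree contributes at most $1$ to its excess, a gap $h$ at most $\epsilon h$, and the $b$th room at most $\lambda_b(a_{b+1}^--a_b^+)^2$. Therefore
\begin{equation}
\label{eqn:upper}
\ex(\gamma)\le c+5M+A\le E.
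\end{equation}

A subarc of $\gamma$ whose ends have heights within $s/2$ of $t(z_n)$ has all its heights within $s/2+E$ of $t(z_n)$. At heights less than $s$ from $t(z_n)$, the set $Z$ consists of vertical segments at least $s$ apart. So, by Lemma~\ref{lem:excess}(iii), the points of $\gamma$ with height within $s/2$ of $t(z_n)$ are all within $\rho$ of a single branch. This defines a sequence of positions $(\tilde a_b^\pm)$, with the same first and last terms as the route. We must show that it is the route.

Let $p_n$ be the first point of $\gamma$ at height $t(z_n)$. Lemma~\ref{lem:excess}(iii), applied to the subarc from $p_{2b-1}$ to $p_{2b}$ and to the trees of level $b$, shows that $\tilde a_b^-$ and $\tilde a_b^+$ are in the same block. Apply it also to the subarc $\gamma_b$ from $p_{2b}$ to $p_{2b+1}$, grouping each room with the vertical segments above and below it. This shows that $\tilde a_b^+$ and $\tilde a_{b+1}^-$ are in the same $b$--chamber. So $(\tilde a_b^\pm)$ is an itinerary. Let $\tilde c$ be its cost.

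We now bound $\ex(\gamma_b)$ from below. Let $y:=t_b+H+s$ be the height of the floors of the rooms, and $q$ the first point of $\gamma_b$ at height $y$. Until it first reaches height $y-\rho-1$, the arc $\gamma_b$ stays within $\rho$ of $B_b^+(\tilde a_b^+)$, by Lemma~\ref{lem:excess}(iii). From there to $q$ it has $\ell_0$--length at most $\rho+1+2E\le3\rho$. Thus
\[
|x-s\tilde a_b^+|\le4\rho\qquad\text{on the subarc from $p_{2b}$ to $q$.}
\]
It follows that $G$ vanishes on this subarc at heights in $[y-h+2,\,y-2]$, where $h:=h_b^+(\tilde a_b^+)$. So the subarc has excess at least $\epsilon(h-4)=\sigma_b(\tilde a_b^+)$.

Let $q'$ be the last point of $\gamma_b$ at height $y+T_b$. The same argument, reversed, shows that $|x(q')-s\tilde a_{b+1}^-|\le4\rho$, and that the subarc from $q'$ to $p_{2b+1}$ has excess at least $\tau_b(\tilde a_{b+1}^-)$. The subarc from $q$ to $q'$ has excess at least
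\[
\kappa\Big(\sqrt{T_b^2+D^2}-T_b\Big),
\qquad\text{where}\quad
D:=\max\big(0,\;s\,|\tilde a_{b+1}^--\tilde a_b^+|-8\rho\big).
\]
As $s\to\infty$, this tends to $\lambda_b(\tilde a_{b+1}^--\tilde a_b^+)^2$. We take $s$ so large that the difference is at most $1$ for all $b$ and all pairs of positions.

Summing over $b$ gives $\ex(\gamma)\ge\tilde c-M$. By~\eqref{eqn:upper}, we have $\tilde c<c+\Lambda$. So the itinerary is the route, by Lemma~\ref{lem:tolls}.
\end{proof}

The radius $\rho$ depends on $k$. The next lemma replaces it by $r$, which does not.

\begin{lemma}
\label{lem:near}
Let $w\in X$ satisfy $d(z_1,w)+d(w,z_{2M})\le d(z_1,z_{2M})+A$, and let $z$ be a marked point of the route with $|t(w)-t(z)|\le A$. Then $d_0(w,z)\le r$.
\end{lemma}
\begin{proof}
Let $\gamma$ consist of minimising geodesics from $z_1$ to $w$ and from $w$ to $z_{2M}$, and let $b$ be the level of $z$. If $b>1$, then, since $s/4>E/\epsilon$, there is a point $p$ of $\gamma$ with $G(p)>0$ whose height is between $s/4$ and $s/2$ below that of $z_{2b-1}$. By Lemma~\ref{lem:follow}, $p$ is within $3$ of the point of $B_b^-(a_b^-)$ at the same height. If $b=1$, take $p:=z_1$. Choose $p'$ in the same way above $z_{2b}$, taking $p':=z_{2M}$ if $b=M$.

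By Lemma~\ref{lem:excess}(i), $w$ lies on $\gamma$ between $p$ and $p'$. The path through the tree shows that $d(p,p')\le\kappa(t(p')-t(p))+7$. The subarc of $\gamma$ from $p$ to $p'$ has length at most $d(p,p')+A$, and hence excess at most $A+7$. By Lemma~\ref{lem:excess}(iii), $w$ is within $\rho_1$ of some point $y$ of the tree containing $z$.

We have $|t(y)-t(z)|\le A+\rho_1$. If $z$ is a checkpoint, then $y$ and $z$ are on the same branch, by Lemma~\ref{lem:follow}. If $z$ is the centre, this is automatic. Since $|dx/dt|\le1$ on a branch, we conclude that $d_0(w,z)\le\rho_1+2(A+\rho_1)\le r$.
\end{proof}

\begin{lemma}
\label{lem:additive}
If $s$ is large enough, then, for all $m\le2M$,
\[
\sum_{n=1}^{m-1}d(z_n,z_{n+1})\le d(z_1,z_m)+1 .
\]
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to treat $m=2M$. Let $\gamma\subset P$ be a minimising geodesic from $z_1$ to $z_{2M}$, and put $\eta:=1/(4M)$. Because $\psi$ is positive on the open unit disc, there is $\theta>0$, depending only on $\eta$, with the following property: if $Z$ coincides with a straight line within distance $2$ of a point of $P$, and this point is at least $\eta$ from the line, then $G\le1-\theta$ there. We require that $\epsilon\theta s/4>E$.

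Let $1<n<2M$. By Lemma~\ref{lem:follow} and this requirement, $\gamma$ has a point $p_n$ within $\eta$ of the branch of $z_n$, with height between $s/4$ and $s/2$ below that of $z_n$. There is a similar point $p_n'$ above $z_n$. We have
\[
d(p_n,z_n)+d(z_n,p_n')\le2\eta+\kappa\big(t(p_n')-t(p_n)\big)\le2\eta+d(p_n,p_n').
\]
By Lemma~\ref{lem:excess}(i), the points $p_2,p_2',p_3,p_3',\dots$ occur on $\gamma$ in this order. So we can divert $\gamma$ through all the checkpoints, in order, while adding at most $4M\eta=1$ to its length.
\end{proof}

We now fix $s$, which completes the construction of $Z$. Let $R:=3\diam Z+5C+r$, the diameter being taken with respect to $d_0$. Let $\Omega$ be the closed $d_0$--ball of radius $30R$ about some point $z_*\in Z$.

\begin{lemma}
\label{lem:obstruction}
If $f\in\FF$ satisfies $|f-f_{Z,\epsilon}|\le1/(100R)$ on $\Omega$, then $X_f$ has no $C$--approximation.
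\end{lemma}
\begin{proof}
On $\Omega$ we have $1/3\le e^f\le6/5$. Let $\Omega'$ be the closed $d_0$--ball of radius $3R$ about $z_*$. It contains every point within $d_f$--distance $R$ of $z_*$. For both $d$ and $d_f$, two points of $\Omega'$ are at distance less than $8R$, whereas a curve from $\Omega'$ that leaves $\Omega$ has length at least $9R$. Hence $|d_f-d|\le1$ on $\Omega'\times\Omega'$.

Suppose that $(\Gamma,\pi)$ is a $C$--approximation. Then
\begin{equation}
\label{eqn:distortion}
|d_\Gamma(u,v)-d(\pi u,\pi v)|\le2C\qquad\text{whenever $\pi u,\pi v\in\Omega'$.}
\end{equation}
For each checkpoint or centre $z$, let $V(z)$ be the set of vertices $v$ with $d_0(\pi v,z)\le r$. This set is non-empty, and $\pi$ maps it into $\Omega'$. Any two of its elements are joined by a path with at most $2C(r+C)$ edges. Therefore
\begin{equation}
\label{eqn:few}
|V(z)|<k .
\end{equation}

For a checkpoint $z$ and a vertex $v\in V(z)$, define
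\[
\Phi(z,v):=\min\sum_{n=1}^{m-1}\big(d_\Gamma(v_n,v_{n+1})-d(z_n,z_{n+1})\big).
\]
The minimum is over all initial parts $z_1,\dots,z_m$ of routes with $z_m=z$, and all choices of $v_n\in V(z_n)$ with $v_m=v$. So $\Phi=0$ at the lowest checkpoints. By~\eqref{eqn:distortion} and Lemma~\ref{lem:additive},
\begin{equation}
\label{eqn:potential}
\Phi\ge-2r-2C-1 .
\end{equation}
If $z$ and $z'$ are consecutive checkpoints of some route, then every initial part ending at $z$ can be continued by $z'$. So, for $v\in V(z)$ and $v'\in V(z')$, the \emph{slack}
\[
\Delta(z,v;z',v'):=\Phi(z,v)+d_\Gamma(v,v')-d(z,z')-\Phi(z',v')
\]
is non-negative.

We first show that every route can be followed with little slack. Given a route, choose vertices $v_1$ and $v_{2M}$ whose images are within $d_f$--distance $C$ of $z_1$ and $z_{2M}$, and join them by a shortest path in $\Gamma$. Every vertex $v$ of this path satisfies $d_f(z_*,\pi v)\le\frac{12}5\diam Z+5C\le R$, so~\eqref{eqn:distortion} applies to it. The images of the two ends are within $d$--distance $2C$ of $z_1$ and $z_{2M}$. Hence $v_1\in V(z_1)$, $v_{2M}\in V(z_{2M})$, and
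\begin{gather*}
d_\Gamma(v_1,v_{2M})\le d(z_1,z_{2M})+6C,\\
d(z_1,\pi v)+d(\pi v,z_{2M})\le d_\Gamma(v_1,v_{2M})+8C\le d(z_1,z_{2M})+A .
\end{gather*}
The heights of the images of adjacent vertices of the path differ by at most $6C$. For each marked point $z$ other than $z_1$ and $z_{2M}$, take the first vertex of the path whose image has height at least $t(z)$. By Lemma~\ref{lem:near}, it is in $V(z)$. We obtain vertices $v_n\in V(z_n)$, in order along the path, such that between $v_{2b-1}$ and $v_{2b}$ the path visits $V(o_b)$, where $o_b$ is the centre of the $b$th tree of the route. The slacks telescope, and~\eqref{eqn:potential} gives
\begin{equation}
\label{eqn:total}
\sum_{n=1}^{2M-1}\Delta(z_n,v_n;z_{n+1},v_{n+1})\le2r+8C+1\le3r .
\end{equation}

Next we show that some slack is unavoidable in every tree. Fix a tree at level $b$, with centre $o$, and write $z^\pm$ for $z_b^\pm$. Call a position $a$ of its block \emph{good} at level $b$ if there are $u\in V(z^-(a))$ and $v\in V(z^+(a))$ such that some shortest path from $u$ to $v$ visits $V(o)$, and
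\[
\Delta\big(z^-(a),u;z^+(a),v\big)<\delta/2 .
\]
Suppose that all $k$ positions of the block are good. By~\eqref{eqn:few}, the paths of two of them, say $a<a'$, have a vertex in common. Denoting the vertices belonging to $a'$ by $u'$ and $v'$, we get
\[
d_\Gamma(u,v')+d_\Gamma(u',v)\le d_\Gamma(u,v)+d_\Gamma(u',v').
\]
Combining this with Lemma~\ref{lem:cross}, and noting that the same four values of $\Phi$ appear on both sides, we find that
\begin{multline*}
\Delta\big(z^-(a),u;z^+(a'),v'\big)+\Delta\big(z^-(a'),u';z^+(a),v\big)\\
\le\Delta\big(z^-(a),u;z^+(a),v\big)+\Delta\big(z^-(a'),u';z^+(a'),v'\big)-\delta<0 .
\end{multline*}
This is impossible, since slacks are non-negative. So, at each level, every block contains a position that is not good.

Finally, choose a route at random, taking $a_1^-$ uniformly among all positions and each $a_b^+$ uniformly in the block of $a_b^-$. Since the $S_b$ are permutations, every $a_b^-$ is uniformly distributed. With probability at least $1/k^2$, therefore, $a_b^-$ is not good at level $b$ and $a_b^+=a_b^-$. So there is a route for which this happens at $M/k^2$ or more levels. For this route, the sum in~\eqref{eqn:total} is at least $M\delta/(2k^2)>3r$, a contradiction.
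\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
It suffices to show that, for each $C$, the set $\mathcal{A}_C$ of those $f$ for which $X_f$ has a $C$--approximation is nowhere dense. Let $\mathcal{O}\subset\FF$ be open and non-empty. Since $X$ has bounded geometry, compactly supported functions are dense in $\FF$, so $\mathcal{O}$ contains one, $f_0$. Choose $\epsilon$ so small that $f_0+f_{Z,\epsilon}\in\mathcal{O}$ for every compact $Z\subset P$.

Carry out the construction above for this $C$ and $\epsilon$. The radius $R$ does not depend on the choice of origin in $P$, so we may place $Z$ so that $\Omega$ is disjoint from the support of $f_0$. By Lemma~\ref{lem:obstruction}, some neighbourhood of $f_0+f_{Z,\epsilon}$ is disjoint from $\mathcal{A}_C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}

We need two published results. The first is the flat plane theorem: a proper cocompact CAT(0) space is Gromov hyperbolic if and only if it contains no flat plane~\cite[Theorem~III.H.1.5]{BH}. The second is that every Gromov hyperbolic geodesic space of bounded coarse geometry is approximable~\cite[Theorem~2]{BI}.

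\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The fundamental group is quasi-isometric to $X$. If it is hyperbolic, then each $X_f$, being bi-Lipschitz equivalent to the cocompact space $X$, is a Gromov hyperbolic geodesic space of bounded coarse geometry. So each $X_f$ is approximable.

If it is not hyperbolic, then $X$ contains a flat plane. By Theorem~\ref{thm:generic} and Baire's theorem, every neighbourhood of zero in $\FF$ contains a function $f$ such that $X_f$ is not approximable.
\end{proof}

\section{Examples}

\begin{example}
\label{ex:plane}
Take $X=\R^2$. Theorem~\ref{thm:generic} gives non-approximable planes whose bi-Lipschitz distortion from the Euclidean plane is as close to $1$ as we like. Their curvature, together with any given number of its derivatives, can be made arbitrarily small, and tends to zero at infinity. The theorem applies equally to $\R^n$ for $n\ge3$, and to symmetric spaces of non-compact type and rank at least two.
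\end{example}

\begin{example}
In the plane, the perturbation has to decay slowly. Let $\mu(u):=\sup_{|p|\ge u}|f(p)|$, and suppose that $\int_0^\infty\mu<\infty$. Straight segments show that $d_f(p,q)-|p-q|$ is bounded above. For each unit vector $\xi$, the function
\[
p\mapsto\int_0^{\langle\xi,p\rangle}e^{-\mu(|u|)}\,du
\]
is $1$--Lipschitz for $d_f$, and differs from $\langle\xi,p\rangle$ by at most $\int_0^\infty\mu$. So $d_f(p,q)-|p-q|$ is also bounded below. By~\cite[Theorem~1]{BI}, $X_f$ is approximable. Thus, for $X=\R^2$, the meagre set in Theorem~\ref{thm:generic} is dense.
\end{example}

\begin{example}
Burago and Ivanov also ask how the constants of an approximation depend on the geometry in a class of compact manifolds. The proof of Lemma~\ref{lem:obstruction} uses only the metric on $\Omega$, so it applies when this ball is placed in a sufficiently large flat torus. Taking $C\to\infty$ and $\epsilon\to0$, we obtain a sequence of two-dimensional tori, with curvature tending to zero and injectivity radius tending to infinity, that cannot be approximated with common constants.
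\end{example}

\begin{example}
Take one of the planes of Example~\ref{ex:plane}, and join two points by a unit edge when their distance is at most $1$. The resulting graph has distance $\lceil d_f\rceil$, and so is quasi-isometric to the square grid. However, it admits no quasi-isometry with multiplicative constant $1$ to any uniform graph. In particular, the phenomenon found in~\cite{DHH} already occurs for the square grid, for edge lengths lying between positive constants.
\end{example}

\end{document}
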